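# Conditioning of porous Fourier matrices and the exponent of the fractal uncertainty principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fractal uncertainty principle says that a function and its Fourier transform cannot both concentrate on $\nu$-porous sets, with a power gain $N^{-\beta}$. We show that the best exponent is doubly exponentially small in a power of $1/\nu$:
$$\exp\big(-e^{C\nu^{-2}\log(1/\nu)}\big)\le\beta(\nu)\le\exp\big(-e^{c/\nu}\big).$$
The earlier explicit lower bound was triply exponential, and the earlier examples were singly exponential. If one of the two sets has periodic gaps, the inner rate is $1/\nu$ up to logarithms. In that case, the proof of the lower bound reduces the conditioning of a Fourier matrix with porous nodes to that of a single clump.

## I. Introduction

In harmonic analysis and quantum chaos, one often studies a signal whose frequencies are confined to a set $Y$:
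$$f(t)=\int_Y\hat f(\xi)\,e(\xi t)\,d\xi,\qquad e(t)=e^{2\pi it}.$$
The question is how much of its energy can lie in a second set $X$. We write $\|\cdot\|$ for $L^2$, $\ell^2$ and operator norms, and $\|f\|_X$ for the norm in $L^2(X)$.

The relevant quantity is the *porosity* $\nu$, the relative size of the gaps that a set has at every location and scale (see Assumption 1). Let $X\subseteq[0,1]$ be $\nu$-porous on scales $[1/N,1]$, and let $Y\subseteq[0,N]$ be $\nu$-porous on scales $[1,N]$. The *fractal uncertainty principle* (FUP) of Bourgain and Dyatlov [1], in the form given in [2], states that
$$\operatorname{supp}\hat f\subseteq Y\quad\Longrightarrow\quad\|f\|_X\le C_\nu N^{-\beta}\|f\|\tag{1.1}$$
for some $\beta>0$ depending only on $\nu$. It yields spectral gaps for hyperbolic surfaces and lower bounds on the mass of eigenfunctions [3]. We denote by $\beta(\nu)$ the supremum of the exponents for which (1.1) holds uniformly in $N,X,Y$.

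Three lines of work bear on the size of $\beta(\nu)$.

(a) The proof in [1] uses the Beurling–Malliavin theorem. Jin and Zhang [4] made it effective, and for porous sets their bound has the form $\beta\ge\exp(-\exp(\exp(\nu^{-C})))$. Higher dimensions are treated in [5], [6].

(b) For discrete Cantor sets of base $M$ and dimension $\delta$, Dyatlov and Jin [7] obtained a lower bound of the form $\exp(-M^{\delta/(1-\delta)+o(1)})$. Kangabire [8] gave alphabets whose exponent is exponentially small in a power of $M$.

(c) In super-resolution, Li and Liao [9], [10] showed that the minimum singular value of a Fourier matrix whose nodes form separated clumps is controlled by the largest clump, and not by the total number of nodes. Related estimates appear in [11]–[14].

To our knowledge, it has been open whether $\beta(\nu)$ is singly, doubly or triply exponentially small. We answer this question, and for sets with periodic gaps we sharpen the lower bound by bringing the idea in (c) to the FUP. Informally,
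$$\text{Exponent}\ \gtrsim\ \underbrace{\sigma_{\min}^2}_{\text{loss at one scale}}\Big/\underbrace{\log(1/\sigma_{\min})}_{\text{spacing of the scales used}},$$
where $\sigma_{\min}$ is the minimum singular value of a Fourier operator with nodes in $Y$, observed on the gaps of $X$ at one scale. A porous set splits into separated clumps. These become sparse enough to decouple once their diameter is exponential in $1/\nu$, and one clump costs an exponential of its size. Two exponentials result.

We prove that two exponentials always suffice, and we construct sets for which both are needed. For sets with periodic gaps, the inner rates in the two bounds agree up to logarithms. For general porous sets, we only show that the inner power of $1/\nu$ lies between $1$ and $2$.

Throughout, $c,C>0$ are absolute constants that may change from line to line, and $0<\nu\le\nu_0$ for a small absolute constant $\nu_0$. The proofs are in the appendix.

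## II. Minimum singular value of Fourier matrices with porous nodes

We begin with the geometric model.

**Assumption 1 (Porous sets).** Let $X\subseteq\mathbb R$ be closed.

1. $X$ is *$\nu$-porous on scales $[a,b]$* if every interval of length $s\in[a,b]$ contains an open interval of length $\nu s$, called a *gap*, that misses $X$.
2. $X$ is *periodically $\nu$-porous on scales $[a,b]$* if for every $s\in[a,b]$ there are a period $0<T\le s/2$ and an open interval $J$ of length $\nu s$ such that $J+T\mathbb Z$ misses $X$.

The second condition implies the first. It is typical of sets defined by restrictions on digits.

The gaps of $X$ at one scale form the set on which we observe $f$. A *$\nu$-window* is a set $U=\bigcup_{m\in\mathbb Z}I_m$, where $I_m\subseteq[m,m+1]$ is an interval of length $\nu$. A *periodic $\nu$-window* is a set $U=J+T\mathbb Z$, where $J$ is an interval and $|J|=\nu\le T\le1$.

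Our first estimate adapts the duality method of [10], in which a Lagrange polynomial for one clump is multiplied by a kernel that suppresses the others.

**Theorem 1.** *Let $Y$ be $\nu$-porous on scales $[1,\infty)$, let $\Lambda\subseteq Y$ be finite with minimum separation at least $1$, and let $J$ be an interval of length $\nu$. Then for all $a\in\mathbb C^\Lambda$,*
$$\Big\|\sum_{\lambda\in\Lambda}a_\lambda e(\lambda t)\Big\|_J\ge e^{-K_1}\|a\|,\qquad K_1=\exp\big(C\nu^{-1}\log^2(1/\nu)\big).$$
*Consequently, if $Y$ is compact, $\operatorname{supp}\hat f\subseteq Y$ and $U$ is a periodic $\nu$-window, then $\|f\|_U\ge e^{-K_1}\|f\|$.*

Here $K_1$ bounds the diameter of a clump, and the number of clumps does not enter.

Without periodicity, the problem no longer splits into Fourier matrices. We localize it instead with a logarithmic potential. This argument is a quantitative relative of Beurling's gap theorem [15] and of harmonic measure estimates in slit domains [16].

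**Theorem 2.** *Let $Y$ be $\nu$-porous on scales $[1,\infty)$ and let $U$ be a $\nu$-window. If $\operatorname{supp}\hat f\subseteq Y$, then*
$$\|f\|_U\ge e^{-K_2}\|f\|,\qquad K_2=\exp\big(C\nu^{-2}\log(1/\nu)\big).$$

An inequality of this type is the main step in [1] and [4]. Theorem 2 removes one exponential from its constant, and the proof uses no multiplier theorem.

The next result goes in the opposite direction. For integers $M\ge2$ and $\ell\ge1$, let $W_n$ be the set of integers in $[0,M^n)$ whose $n$-digit expansion in base $M$ has no $\ell$ consecutive zeros. With the unitary transform $F_Nu(\xi)=N^{-1/2}\sum_{x=0}^{N-1}u(x)e(-x\xi/N)$, define the restricted Fourier matrix
$$A_n=\mathbf 1_{W_n}F_{M^n}\mathbf 1_{W_n}.$$

**Theorem 3.** *There is an absolute constant $p_0>0$ such that, if $p=M^{-\ell}\le p_0$, then for infinitely many $n$,*
$$\|A_n\|\ge(M^n)^{-\gamma},\qquad\gamma=\exp\big(-M^{1/(40p)}\big).$$

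For $\ell=1$, $W_n$ is the Cantor set with alphabet $\{1,\dots,M-1\}$. Its FUP exponent in the sense of [7] is therefore at most $\exp(-M^{M/40})$ for large $M$. For this alphabet, the quantity $\delta/(1-\delta)$ in (b) is of order $M\log M$.

The extremal vector is obtained from a dimension count. Within one clump the forbidden digits impose few linear conditions, and these conditions can be met for all overlapping clumps at once.

## III. The fractal uncertainty principle and its exponent

Let $\beta_{\rm per}(\nu)$ be defined like $\beta(\nu)$, but with $X$ required to be periodically $\nu$-porous. The set $Y$ remains an arbitrary $\nu$-porous set, and $\beta(\nu)\le\beta_{\rm per}(\nu)$.

The passage from one scale to all scales is the iteration of Bourgain and Dyatlov [1]. We record it with constants.

**Proposition 1.** *Let $0<\sigma<1$. Suppose that $\|f\|_U\ge\sigma\|f\|$ for every $(\nu/4)$-window $U$ and every $f$ whose spectrum lies in a compact set that is $(\nu/4)$-porous on scales $[1,\infty)$. Then (1.1) holds with $C_\nu=1$ and*
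$$\beta=\frac{\sigma^2}{8\log\big(416/(\nu\sigma)^2\big)}.$$
*If the hypothesis holds for periodic windows, then the conclusion holds for periodically $\nu$-porous $X$.*

The matrices of Theorem 3 give examples on the real line.

**Lemma 1.** *Let $M=2$, $p=2^{-\ell}$, $N=2^n$, $Y=W_n+[0,1/4]$ and $X=Y/N$. Then $Y$ and $X$ are periodically $(p/8)$-porous on scales $[1,N]$ and $[1/N,1]$, respectively. Some $f\ne0$ with $\operatorname{supp}\hat f\subseteq Y$ satisfies $\|f\|_X\ge c\|A_n\|^{3/2}\|f\|$.*

Together, these results give the size of the exponent.

**Theorem 4.** *For $0<\nu\le\nu_0$,*
$$\exp\big(-e^{C\nu^{-2}\log(1/\nu)}\big)\le\beta(\nu)\le\exp\big(-e^{c/\nu}\big),$$
$$\exp\big(-e^{C\nu^{-1}\log^2(1/\nu)}\big)\le\beta_{\rm per}(\nu)\le\exp\big(-e^{c/\nu}\big).$$

*Proof.* For the lower bounds, apply Proposition 1 with $\sigma=e^{-K}$, where $K$ is $K_2$ or $K_1$ evaluated at $\nu/4$. The resulting exponent is at least $e^{-3K}$.

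For the upper bounds, choose $p=2^{-\ell}\in[8\nu,16\nu)$. Lemma 1 and Theorem 3 give
$$\beta(\nu)\le\beta_{\rm per}(\nu)\le\tfrac32\exp\big(-2^{1/(640\nu)}\big).\qquad\square$$

As $\nu\to0$, the exponent thus obeys the scaling laws
$$\log\log\frac1{\beta_{\rm per}(\nu)}=\nu^{-1+o(1)},\qquad\nu^{-1+o(1)}\le\log\log\frac1{\beta(\nu)}\le\nu^{-2+o(1)}.$$
In particular, no argument that uses porosity alone can give a singly exponential exponent. We do not know the exact inner power for $\beta(\nu)$.

## Appendix: Proofs

We write $\operatorname{sinc}x=\sin(\pi x)/(\pi x)$. Auxiliary notation is local to each subsection.

### A. Proof of Theorem 1

**Clumps.** Let $L=\lceil2/\nu\rceil$. Split a half-open interval of length $L^i$, $i\ge1$, into $L$ equal half-open parts. By porosity, one part misses $Y$. Hence a half-open interval of length $D=L^j$ contains at most $(L-1)^j$ points of $\Lambda$. Take $j=\lceil4L\log(1/\nu)\rceil$. Then
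$$1\le(L-1)^j\le\nu^4D,\qquad D\le\exp\big(C\nu^{-1}\log^2(1/\nu)\big).$$

Choose a gap of length $\nu D$ in each interval $[mD,(m+1)D]$. These gaps divide $\Lambda$ into clumps. Each clump has diameter at most $2D$ and at most $S=2\nu^4D$ points. Distinct clumps are at least $\nu D$ apart.

**Dual functions.** Let $q=\lfloor\nu^2D\rfloor$. For $\lambda\in\Lambda$, let $\lambda_1,\dots,\lambda_s$ be the other points of its clump, and set
$$\psi_\lambda(\xi)=\operatorname{sinc}^q\Big(\frac{\nu(\xi-\lambda)}q\Big)\prod_{i=1}^s\frac{\xi-\lambda_i}{\lambda-\lambda_i},\qquad u=\frac{|\xi-\lambda|}{\nu D}.$$
Separation gives $\prod_i|\lambda-\lambda_i|\ge s!/2^s\ge(s/2e)^s$. Also $|\xi-\lambda_i|\le3D\max(1,u)$. The function $(A/s)^s$ increases for $s\le A/e$, so the Lagrange factor is at most $(9\nu^{-4}\max(1,u))^S$ in modulus.

The sinc factor is at most $\min(1,(\pi u)^{-q})$ in modulus. For small $\nu$ we have $(9\nu^{-4})^S\le e^{q/10}$ and $S\le q-2$. Therefore
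$$|\psi_\lambda(\xi)|\le e^q\quad(u\le1),\qquad|\psi_\lambda(\xi)|\le e^{-q}u^{-2}\quad(u\ge1).\tag{A.1}$$

It follows that $(\psi_\lambda(\lambda'))_{\lambda,\lambda'}=I+E$, where $E$ vanishes on pairs from the same clump. The absolute row and column sums of $E$ are at most $2(1+\nu D)e^{-q}\le1/2$. Thus $\|E\|\le1/2$.

**Duality.** After changing the phases of $a$, we may assume $J=[-\nu/2,\nu/2]$. By the Paley–Wiener theorem, $\psi_\lambda$ is the Fourier transform of a function in $L^2(J)$. Let $H$ be the Fourier transform of $\mathbf 1_J\sum a_\lambda e(\lambda t)$. Then
$$((I+E)a)_\lambda=\int\psi_\lambda(\xi)H(\xi)\,d\xi.$$
By (A.1), both $\int|\psi_\lambda|$ and $\sum_\lambda|\psi_\lambda(\xi)|$ are at most $De^q$. Schur's test gives $\|a\|\le2De^q\|H\|\le e^D\|H\|$. This is the first claim.

**Periodic windows.** For $\theta\in[0,1/T)$, put $f_\theta(t)=\sum_{\lambda\in\theta+\mathbb Z/T}\hat f(\lambda)e(\lambda t)$. This is a finite sum whose nodes lie in $Y$ and have separation at least $1$. Since $f(t+mT)=\int_0^{1/T}f_\theta(t)e(\theta mT)\,d\theta$, Parseval's identity gives
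$$\|f\|_U^2=\frac1T\int_0^{1/T}\|f_\theta\|_J^2\,d\theta\ge e^{-2K_1}\|f\|^2.\qquad\square$$

### B. Proof of Theorem 2

Let $t_m$ be the center of $I_m$, and let $U'=\bigcup_m[t_m-\nu/4,t_m+\nu/4]$. In Steps 1–3, $g\in L^2$ is any function with $\operatorname{supp}\hat g\subseteq Y$. We write $z=x+iy$.

**Step 1: A Cauchy transform.** For $z\notin Y$, define $H_z$ and $G$ by
$$\widehat{H_z}(\eta)=\frac{\hat g(\eta)}{2\pi i(z-\eta)},\qquad G(z)=\big(H_z(t_m)\big)_{m\in\mathbb Z}.$$
The function $h(t)=H_z(t)e(-xt)$ satisfies $\|h\|\le\|g\|/\operatorname{dist}(z,Y)$ and $\|h'\|\le\|g\|$. Since $|h(t_m)|^2\le\int_m^{m+1}(2|h|^2+|h'|^2)$, we get
$$\|G(z)\|\le C\big(1+\operatorname{dist}(z,Y)^{-1}\big)\|g\|.\tag{B.1}$$
Thus $G$ is a holomorphic $\ell^2$-valued function on $\mathbb C\setminus Y$, and $\log\|G\|$ is subharmonic there.

For $y\neq0$ we have
$$H_z(t)=\pm\int_0^\infty g(t\pm s)e(\mp zs)\,ds,$$
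with the upper signs when $y<0$. Split the integral at $s=\nu/4$. If $s\ge\nu/4$ and $|y|\ge1$, then $e^{-2\pi|y|s}\le e^{-\pi\nu|y|/4}e^{-\pi s}$. The Cauchy–Schwarz inequality now gives
$$\|G(z)\|\le\|g\|_{U'}+Ce^{-\pi\nu|y|/4}\|g\|,\qquad|y|\ge1.\tag{B.2}$$

**Step 2: The potential of one clump.** Let $E=\{\xi\in\mathbb R:\operatorname{dist}(\xi,Y)\ge\nu/4\}$, and fix $\xi\in E$. Put $\kappa=\nu^2/512$, and let $n$ be the least integer with $(1+\kappa)^n\ge\nu^{-4}$. Then $n\le C\nu^{-2}\log(1/\nu)$.

Set $c_0=\xi$. For $1\le j\le n$, let $c_j$ be the center of a gap of length $\nu2^j$ in $\xi+[2^j,2^{j+1}]$. For $0\le j\le n$, define
$$r_j=\nu2^j/8,\qquad a_j=(1+\kappa)^{n-j},\qquad q_j(z)=\Big|\operatorname{Im}\sqrt{(z-c_j)^2-r_j^2}\Big|.$$
The intervals $\Delta_j=[c_j-r_j,c_j+r_j]$ are disjoint, and $\operatorname{dist}(c_j,Y)\ge2r_j$. Our potential is
$$v(z)=|y|+\sum_{j=0}^na_j\big(q_j(z)-|y|\big).$$

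We claim that $v$ is subharmonic. The distributional Laplacian of $|y|$ is $2\,dx$ on the real axis. That of $q_j$ is $2\sigma_j(x)\,dx$, where $\sigma_j=0$ on $\Delta_j$ and
$$\sigma_j(x)=\Big(1-\frac{r_j^2}{(x-c_j)^2}\Big)^{-1/2}\ge1+\frac{r_j^2}{2(x-c_j)^2}\qquad(x\notin\Delta_j).$$
So we must check that $1+\sum_ja_j(\sigma_j-1)\ge0$. This is clear outside the intervals $\Delta_i$. If $x\in\Delta_i$ and $j>i$, then $|x-c_j|\le2^{j+1}$, so $\sigma_j(x)-1\ge\kappa$. On $\Delta_i$ the expression is therefore at least $1-a_i+\kappa\sum_{j>i}a_j=0$. This proves the claim.

In the coordinates $z-c_j=r_j\cosh(\alpha+i\tau)$, $\alpha\ge0$, one has
$$q_j^2=y^2+r_j^2\sin^2\tau,\qquad q_j\sinh\alpha=|y|\cosh\alpha.$$
Hence $0\le q_j-|y|\le r_j$ everywhere, and $q_j\le2|y|$ when $|x-c_j|\ge3r_j/2$. Put $\rho=\kappa/(2a_0)$ and $R=2^na_0$. Using $1+\sum a_j\le2a_0/\kappa$, we obtain
$$v\le1\ \text{ if }\operatorname{dist}(z,Y)\le\rho,\qquad v\le2R\ \text{ if }|y|\le R,\qquad v(\xi)\ge a_0r_0\ge\nu^{-3}/8.$$

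The function $\log\|G\|+\nu v/4$ is subharmonic and bounded above on $\{|y|<R,\ \operatorname{dist}(z,Y)>\rho\}$. This open set lies in a strip, so the maximum principle applies. On the boundary we use (B.1) where $\operatorname{dist}(z,Y)=\rho$, and (B.2) where $|y|=R$. Since $\rho^{-1}\le C\nu^{-6}$, we conclude that
$$\|G(\xi)\|\le\epsilon(g):=C\nu^{-6}e^{-1/(32\nu^2)}\|g\|+e^R\|g\|_{U'}\qquad(\xi\in E).\tag{B.3}$$

**Step 3: From the gaps to all frequencies.** Let $g_m=g\mathbf 1_{[t_m,t_{m+1})}$ and $\Phi(z)=(e(zt_m)\hat g_m(z))_m$. For real $\xi\notin Y$,
$$\big(H_\xi(t)e(-\xi t)\big)'=-g(t)e(-\xi t).$$
Integrating over $[t_m,t_{m+1}]$ and using (B.3) gives $\|\Phi\|\le2\epsilon(g)$ on $E$.

We extend this bound by the Logvinenko–Sereda argument [17]. The function $\Phi$ is entire, and $\|\Phi(z)\|\le\sqrt2\,\|g\|\max(1,e^{4\pi y})$. Let $S=\sup_{\mathbb R}\|\Phi\|$, and suppose $S>2\epsilon(g)$.

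The set $E$ has measure at least $\nu/2$ in every unit interval. Its harmonic measure in the lower half-plane, seen from $x-i$, is thus at least $\omega=\nu/(4\pi)$. Hence $\|\Phi(x-i)\|\le(2\epsilon(g))^\omega S^{1-\omega}$. The maximum principle for $e^{4\pi iz}\Phi(z)$ on $\{y\ge-1\}$ gives $S\le e^{4\pi}(2\epsilon(g))^\omega S^{1-\omega}$. In all cases, therefore,
$$S\le2e^{16\pi^2/\nu}\epsilon(g).$$

For $\zeta\in\mathbb R$, let $k_\zeta(t)=e(\zeta t)\mathbf 1_{[-1/2,1/2]}(t)$. Almost every point lies in at most three of the supports of the functions $g_m*k_\zeta$. So
$$\|g*k_\zeta\|^2\le3\int\|\Phi\|^2|\hat k_\zeta|^2\le3S^2\le12e^{32\pi^2/\nu}\epsilon(g)^2.\tag{B.4}$$

**Step 4: Summing over the clumps.** As in [1], we apply the local estimate to modulated averages of $f$. Let $p_\zeta(t)=(2/\nu)e(\zeta t)\mathbf 1_{[-\nu/4,\nu/4]}(t)$ and $g=f*p_\zeta$. Then $\operatorname{supp}\hat g\subseteq Y$, and $g=(\mathbf 1_Uf)*p_\zeta$ on $U'$. Plancherel's theorem gives
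$$\int\|g\|^2d\zeta=\frac2\nu\|f\|^2,\qquad\int\|g\|_{U'}^2\,d\zeta\le\frac2\nu\|f\|_U^2,$$
$$\int\|g*k_\zeta\|^2d\zeta=\|p_0*k_0\|^2\|f\|^2\ge\frac12\|f\|^2.$$
Integrating (B.4) in $\zeta$, we get
$$\|f\|\le C\nu^{-1/2}e^{16\pi^2/\nu}\Big(\nu^{-6}e^{-1/(32\nu^2)}\|f\|+e^R\|f\|_U\Big).$$
For small $\nu$, the first term is absorbed on the left. Since $R\le\exp(C\nu^{-2}\log(1/\nu))$, the theorem follows. $\square$

### C. Proof of Theorem 3

We need the following dimension count. It is the Golod–Shafarevich inequality [18], which also appears in the study of unfrustrated spin chains [19].

**Lemma 2.** *Let $\mathcal S\subseteq\mathbb C^B\otimes\mathbb C^B$ be a subspace of codimension at most $B^2/4$. For every $k\ge2$,*
$$V_k=\bigcap_{j=0}^{k-2}(\mathbb C^B)^{\otimes j}\otimes\mathcal S\otimes(\mathbb C^B)^{\otimes(k-2-j)}\ne\{0\}.$$

*Proof.* Put $V_0=\mathbb C$, $V_1=\mathbb C^B$ and $d_k=\dim V_k$. Inside $V_{k-1}\otimes\mathbb C^B\otimes\mathbb C^B$ we have $V_{k+1}=(V_k\otimes\mathbb C^B)\cap(V_{k-1}\otimes\mathcal S)$. Hence $d_{k+1}\ge Bd_k-\frac14B^2d_{k-1}$. By induction, $d_{k+1}\ge\frac12Bd_k$. $\square$

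Set
$$b=\lfloor1/(32p)\rfloor,\qquad B=M^b,\qquad q=\lfloor p^2B/4\rfloor,\qquad k=\lfloor e^q\rfloor.$$
Since $\ell\le\log_2(1/p)$, we have $b\ge20\ell$ when $p_0$ is small. Thus $p^2B\ge B^{0.9}$. Decreasing $p_0$ if necessary, we obtain, uniformly in $M$,
$$q\ge B^{0.9}/5\ge M^{1/(40p)},\qquad B^24^{-q}\le e^{-q}\le1/16.$$
Let $n_0=bk$ and $N_0=B^k=M^{n_0}$. We first show that $\|A_{n_0}\|\ge3/4$.

**Step 1: Conditions on one clump.** Let $Z=\{0,\dots,B^2-1\}\setminus W_{2b}$. Then $|Z|\le2bpB^2$, and $Z$ contains every integer in $[0,pB^2)$. With braces denoting fractional parts, let
$$\Gamma=\bigcup_{i=0}^{b-1}\big\{\theta\in\mathbb R/\mathbb Z:\{M^i\theta\}<p\big\},\qquad w=\frac p{2B}.$$
Write $\Gamma(r)$ for the closed $r$-neighborhood of $\Gamma$, and let $Z'$ be the set of integers $\eta\in[0,B^2)$ with $\eta/B^2\in\Gamma(2w)$.

The $i$-th set in the union consists of $M^i$ arcs. After enlargement, each arc has length at most $3pM^{-i}$ and contains at most $4pM^{-i}B^2$ points $\eta/B^2$. So $|Z'|\le4bpB^2$. The space
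$$\mathcal S=\{v\in\mathbb C^{B^2}:\ v=0\text{ on }Z,\ \ F_{B^2}v=0\text{ on }Z\cup Z'\}$$
therefore has codimension at most $8bpB^2\le B^2/4$.

Identify $\mathbb C^{N_0}$ with $(\mathbb C^B)^{\otimes k}$ through digits in base $B$. By Lemma 2, there is a unit vector $u\in\mathbb C^{N_0}$ all of whose *$j$-slices*
$$v(s)=u(x^+B^{j+2}+sB^j+x^-),\qquad0\le s<B^2,$$
belong to $\mathcal S$. Here $0\le j\le k-2$, $0\le x^-<B^j$ and $0\le x^+<B^{k-j-2}$.

A run of $\ell\le b$ zeros lies within two adjacent base-$B$ digits. Hence $u$ is supported in $W_{n_0}$.

**Step 2: A short filter.** Let $R=1/w$, which is an integer, and let
$$\varphi(\theta)=\Big(\frac{\sin\pi R\theta}{R\sin\pi\theta}\Big)^{2q}.$$
This is a nonnegative trigonometric polynomial of degree $q(R-1)$ with $\varphi(0)=1$. No Fourier coefficient exceeds the zeroth in modulus, so $\int\varphi\ge1/(2qR)$. Also, $\varphi\le4^{-q}$ at distance at least $w$ from $0$.

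Note that $2qR\le pB^2$. Multiply $\mathbf 1_{\Gamma(w)}*\varphi/\int\varphi$ by $e(q(R-1)\theta)$. The result is a polynomial $m(\theta)=\sum_{0\le t\le pB^2}c_te(t\theta)$ with
$$|m|\ge1/2\ \text{ on }\Gamma,\qquad|m|\le B^24^{-q}\le e^{-q}\ \text{ outside }\Gamma(2w).$$

**Step 3: The clumps decouple.** Fix $j$, and let $T_ju(x)=\sum_tc_tu(x+tB^j)$, with addition modulo $N_0$. Then
$$F_{N_0}T_ju(\xi)=m(B^j\xi/N_0)\,F_{N_0}u(\xi).$$

We claim that $T_j$ acts on each $j$-slice $v$ as the cyclic filter $v\mapsto\sum_tc_tv(\,\cdot+t\bmod B^2)$. The corresponding terms of the two expressions agree when $s+t<B^2$. When $s+t\ge B^2$, the index $s+t-B^2$ is less than $pB^2$. It thus lies in $Z$, and both terms vanish. This proves the claim.

The cyclic filter multiplies $F_{B^2}v(\eta)$ by $m(\eta/B^2)$, and $F_{B^2}v=0$ on $Z'$. Hence $\|T_ju\|\le e^{-q}$, and so
$$\sum_{\xi:\ B^j\xi/N_0\in\Gamma}|F_{N_0}u(\xi)|^2\le4e^{-2q}.\tag{C.1}$$

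Now let $\xi\notin W_{n_0}$. If a run of $\ell$ zeros lies in the last $2b$ digits of $\xi$, then $\xi\bmod B^2\in Z$. In that case $F_{N_0}u(\xi)=0$, because it is a linear combination of the values $F_{B^2}v(\xi\bmod B^2)$ over the $(k-2)$-slices $v$. Otherwise $B^j\xi/N_0\in\Gamma$ for some $j\le k-3$.

By (C.1), the energy of $F_{N_0}u$ outside $W_{n_0}$ is at most $4ke^{-2q}\le1/4$. Thus $\|\mathbf 1_{W_{n_0}}F_{N_0}u\|\ge3/4$.

**Step 4: Concatenation.** We use product test vectors, as in [7]. Let $L=M^5$ and $Q=LN_0$, and let $o$ be the integer with base-$M$ expansion $11111$. Consider the base-$Q$ alphabets
$$\mathcal A=oN_0+W_{n_0},\qquad\mathcal B=LW_{n_0}+o.$$
For $d\ge1$, put $n=d(n_0+5)$. An integer in $[0,Q^d)$ whose base-$Q$ digits all lie in $\mathcal A$, or all lie in $\mathcal B$, belongs to $W_n$.

Define a unit vector $g$ supported in $\mathcal A$ by $g(oN_0+x)=u(x)e(xo/Q)$. Let $G(t)=\sum_xg(x)e(-xt)$. For $\theta\in[0,1)$,
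$$\Big|G\Big(\frac{La+o+\theta}Q\Big)\Big|=\sqrt{N_0}\,\big|F_{N_0}u_\theta(a)\big|,\qquad u_\theta(x)=u(x)e(-x\theta/Q).$$
Since $\|u_\theta-u\|\le2\pi/L<1/4$, Step 3 gives
$$\frac1Q\sum_{\eta\in\mathcal B}\Big|G\Big(\frac{\eta+\theta}Q\Big)\Big|^2\ge\frac1{4L}\qquad\text{for all }\theta\in[0,1).\tag{C.2}$$

Let $h(x)=\prod_{i<d}g(x_i)$, where $x=\sum_{i<d}x_iQ^i$. This is a unit vector supported in $W_n$. For $\xi=\sum_{i<d}\xi_iQ^i$,
$$|F_{Q^d}h(\xi)|^2=\prod_{i<d}\frac1Q\Big|G\Big(\frac{\xi_i+\theta_i}Q\Big)\Big|^2,$$
where $\theta_i\in[0,1)$ depends only on $\xi_0,\dots,\xi_{i-1}$. Sum over $\xi_{d-1},\dots,\xi_0\in\mathcal B$ in this order, using (C.2) each time. This yields
$$\|A_n\|\ge(4L)^{-d/2}\ge M^{-7d/2}.$$
Finally, $7d/(2n)\le7/(2bk)\le e^{-q}\le\gamma$. Since $d$ is arbitrary, the theorem follows. $\square$

### D. Proof of Proposition 1

We may assume that $X$ is nonempty. Since $Y\subseteq[0,N]$, it is $(\nu/2)$-porous on scales $[1,\infty)$. Put $\epsilon=\sigma^2/16$ and $L=26/(\nu^2\epsilon)$.

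For each $n\ge0$ with $L^n\le N$, choose a gap of $X$ of length $\nu L^{-n}$ in every interval $L^{-n}[m,m+1]$. In the periodic case, use instead the periodic gaps at scale $L^{-n}$. Let $V_n$ and $U_n$ be the unions of the concentric intervals of one half and one quarter of the length, respectively. Then $L^nU_n$ is a $(\nu/4)$-window, or a periodic one.

Define
$$\Psi_n=\mathbf 1_{\mathbb R\setminus V_n}*\big(R_n\operatorname{sinc}^2(R_n\,\cdot)\big),\qquad R_n=\nu L^{n+1}/16.$$
The kernel has integral $1$. Its mass outside $|t|\le\nu L^{-n}/8$ is at most $256/(\pi^2\nu^2L)\le\epsilon$. So $0\le\Psi_n\le1$, with $\Psi_n\le\epsilon$ on $U_n$ and $\Psi_n\ge1-\epsilon$ on $X$.

The spectrum of $f_n=\Psi_0\cdots\Psi_{n-1}f$ lies within distance $\sum_{i<n}R_i\le\nu L^n/8$ of $Y$. This neighborhood of $Y$ is $(\nu/4)$-porous on scales $[L^n,\infty)$. After rescaling, the hypothesis gives $\|f_n\|_{U_n}\ge\sigma\|f_n\|$. Hence
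$$\|f_{n+1}\|^2\le(1-\sigma^2/2)\|f_n\|^2.$$
With $n=\lfloor\log N/\log L\rfloor+1$, we conclude that
$$\|f\|_X\le(1-\epsilon)^{-n}\|f_n\|\le e^{-n\sigma^2/8}\|f\|\le N^{-\sigma^2/(8\log L)}\|f\|.\qquad\square$$

### E. Proof of Lemma 1

Let $s\in[1,N]$. If $s\le2/p$, take $T=1/2$ and $J=(1/4,1/2)$. Otherwise take $T=2^i\in(s/4,s/2]$, so that $\ell\le i<n$, and take $J=(0,pT)$. In the second case, the integer part of any point of $(J+T\mathbb Z)\cap[0,N)$ has $\ell$ consecutive zeros.

In both cases $J+T\mathbb Z$ misses $Y$, and $|J|\ge ps/8$. This proves the porosity of $Y$, and that of $X$ follows by scaling.

Let $r=\|A_n\|$. Choose a unit vector $u$ supported in $W_n$ with $\|\mathbf 1_{W_n}F_N^*u\|=r$, and set $\hat f=\sum_xu(x)\mathbf 1_{[x,x+1/4]}$. Then $\|f\|=1/2$. For $t\in[0,1]$ we have $|\int_0^{1/4}e(\eta t)\,d\eta|\ge1/5$. Hence, for $a\in W_n$ and $0\le\theta\le1/4$,
$$\Big|f\Big(\frac{a+\theta}N\Big)\Big|\ge\frac{\sqrt N}5\,|F_N^*u_\theta(a)|,\qquad u_\theta(x)=u(x)e(x\theta/N).$$
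Since $\|u_\theta-u\|\le2\pi\theta$, it follows that
$$\|f\|_X^2\ge\frac1{25}\int_0^{r/(4\pi)}(r-2\pi\theta)^2\,d\theta\ge\frac{r^3}{400\pi}.\qquad\square$$
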